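\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\title{Singular values of high powers of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xb$ be an $N\times N$ matrix with independent identically distributed real or complex entries of mean zero and variance $1/N$, having a finite moment of some order $q>8$. For fixed $m$ the squared singular values of $\Xb^m$ follow the Fuss--Catalan law, whose support ends at $R_m=(m+1)^{m+1}/m^m$. We let $m$ grow with $N$ and find where this description breaks down. For the norm the threshold is $\sqrt{N/\log N}$. Below this order $\|\Xb^m\|^2/R_m\to1$, and above it the ratio is exponentially large in $m\sqrt{\log N/N}$, at least until $m$ reaches a multiple of $\sqrt{N\log N}$. For the moments the threshold is $\sqrt N$. If $m/\sqrt N\to t$, the $p$-th moment is asymptotic to the Fuss--Catalan number times a universal factor $\Psi_p(t)$, which equals one only at $t=0$. For the distribution function there is no threshold: it converges uniformly in $m\geq1$.
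\end{abstract}

\section{Introduction}

Consider the matrix $\Xb=(N^{-1/2}x_{ij})$, $1\le i,j\le N$, built from independent copies $x_{ij}$ of a real or complex random variable $x$. Throughout the paper
\begin{equation}\label{cond}
\E x=0,\qquad \E|x|^2=1,\qquad \E|x|^q<\infty\quad\text{for some }q>8.
\end{equation}
For an integer $m\ge1$ denote by $\lambda_1\ge\dots\ge\lambda_N$ the squared singular values of $\Xb^m$ and by $F^{(m)}_N$ their empirical distribution function. Put
\[
T_p=T_p(\Xb)=\sum_{j=1}^N\lambda_j^p=\Tr(\Xb^m\Xb^{*m})^p .
\]
Alexeev, G\"otze and Tikhomirov 2010 \cite{AGT} proved that for fixed $m$ the function $\E F_N^{(m)}$ converges to the Fuss--Catalan distribution function $G^{(m)}$. This law has moments $M^{(m)}_p$ and support $[0,R_m]$, where
\[
M^{(m)}_p=\frac1{mp+1}\binom{mp+p}{p},\qquad R_m=\frac{(m+1)^{m+1}}{m^m}.
\]
Note that $m+1\le R_m\le e(m+1)$ and that $R_m\sim em$ as $m\to\infty$.

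The power $\Xb^m$ is the $m$-step propagator of the recursion $u_{k+1}=\Xb u_k$, and one would like to understand it at all times $m$. We therefore allow $m=m(N)$ to grow. Write
\[
\delta_N=\sqrt{\frac{\log N}{N}} .
\]
The letters $C$ and $c$ denote positive constants that may depend on the law of $x$ and may change from line to line. ``With high probability'' means with probability tending to one as $N\to\infty$.

\begin{thm}\label{norm}
Assume $(\ref{cond})$. There are constants $C,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] With high probability, simultaneously for all $m\ge1$,
\[
\|\Xb^m\|^2\le R_m\exp\big(Cm\delta_N+N^{-c}\big).
\]
\item[(b)] If $m=o(\sqrt{N/\log N})$, then $\|\Xb^m\|^2/R_m\to1$ in probability.
\item[(c)] If $m\le c\sqrt{N\log N}$, then with high probability
\[
\|\Xb^m\|^2\ge c\,R_m\exp(c\,m\delta_N).
\]
\end{enumerate}
\end{thm}

The moments remain Fuss--Catalan for longer than the norm does.

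\begin{thm}\label{mom}
There are entire functions $\Psi_p(t)=1+\sum_{g\ge1}a_{p,g}t^{4g}$, $p\geq 1$, with coefficients $a_{p,g}\ge0$ that do not depend on the law of $x$, such that the following holds. If $(\ref{cond})$ is satisfied and $m/\sqrt N\to t\in[0,\infty)$, then
\[
\frac{T_p}{N M^{(m)}_p}\to\Psi_p(t)\quad\text{in probability}.
\]
Moreover $C^{-p}e^{cp^2t^2}\le\Psi_p(t)\le Cp^{3/2}e^{4p^2t^2}$. In particular $\Psi_p(t)>1$ for every $p\ge1$ and every $t>0$.
\end{thm}

Theorem \ref{norm} locates the threshold for the norm. It also gives the largest transient amplification in the damped recursion $u_{k+1}=(1+\eta)^{-1}\Xb u_k$.

\begin{cor}\label{cor}
Assume $(\ref{cond})$. The following limits hold in probability.
\begin{enumerate}
\item[(a)] The ratio $\max_{m\le m_*}\|\Xb^m\|^2/R_m$ tends to $1$ if $m_*\delta_N\to0$, and to $\infty$ if $m_*\delta_N\to\infty$.
\item[(b)] If $\eta\to0$ and $\eta/\delta_N\to\infty$, then $2\eta\,\sup_{m\ge1}(1+\eta)^{-2m}\|\Xb^m\|^2\to1$.
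\end{enumerate}
\end{cor}

Both thresholds concern a vanishing fraction of the singular values. This is shown by the next statement, which is much easier.

\begin{thm}\label{kolm}
Assume $(\ref{cond})$. Then $\sup_{m\ge1}\sup_{y}|F^{(m)}_N(y)-G^{(m)}(y)|\to0$ in probability.
\end{thm}

For fixed $m$, Bai and Yin 1986 \cite{BY} proved that $\limsup\|\Xb^m\|\le m+1$. The exact limit $\sqrt{R_m}$ is the norm of the $m$-th power of Voiculescu's circular element (Oravecz 2001 \cite{Ora}). Limits of this kind at fixed degree are the subject of strong convergence; see Haagerup and Thorbj{\o}rnsen 2005 \cite{HT} and Anderson 2013 \cite{And}. Erd\H{o}s, Kr\"uger and Renfrew 2018 \cite{EKR} studied the long-time behaviour of linear random systems averaged over the initial vector, which is a question about the Hilbert--Schmidt norm.

The closest earlier results concern $T_1$ for complex Gaussian entries. Seleznova 2026 \cite{Sel} computed $\E T_1$ exactly and discovered the scale $m\asymp\sqrt N$. Her formula gives $\Psi_1(t)=2t^{-2}\sinh(t^2/2)$. Seleznova and D\"ornemann 2026 \cite{SD} determined the fluctuations of $T_1$ in the same model. Theorem \ref{mom} treats all $p$ and general real or complex entries. We know of no earlier result that gives the sharp range of $m$ for the operator norm, even in the Gaussian case.

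For products of $m$ \emph{independent} Gaussian matrices the transition at the top of the spectrum occurs much later, at $m\asymp N$ (Liu, Wang and Wang 2023 \cite{LWW}). An analogue of Theorem \ref{kolm} for such products is due to Hanin and Paouris 2021 \cite{HP}. The scale $1/\delta_N$ has a simple heuristic explanation. The spectral radius of $\Xb$ is $1+(\frac12+o(1))\delta_N$, as Cipolloni, Erd\H{o}s and Xu \cite{CEX} proved for complex entries under stronger assumptions. Its $2m$-th power is therefore about $e^{m\delta_N}$. Their result also shows that the exponent in Theorem \ref{norm}(a) has the right order for arbitrarily large $m$.

Some questions remain open. When $m\delta_N\asymp1$ we show that $\|\Xb^m\|^2/R_m$ is bounded above and below, but we do not find its limit. For $t>0$ the limiting moments grow too fast for Carleman's criterion, so Theorem \ref{mom} asserts convergence of moments only. We do not expect the condition $q>8$ to be optimal.

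The proofs of Theorems \ref{norm} and \ref{mom} use moments of words of length up to about $\sqrt{N\log N}$. Fix $\varepsilon\in(0,1/8)$ with $q(1/4-2\varepsilon)>2$, and put $K=N^{1/4-2\varepsilon}$. Truncation (Section \ref{s:trunc}) allows us to assume that $x$, whose law may now depend on $N$, satisfies
\begin{equation}\label{trunc}
|x|\le K,\qquad \E x=0,\qquad \E|x|^2=1,\qquad \omega:=\E x^2\in[0,1].
\end{equation}
Let $\Zb$ be the matrix obtained by replacing $x$ with the centred Gaussian variable that has the same second moments. The main estimates are the following.

\begin{prop}\label{main}
Assume $(\ref{trunc})$. Put $L=mp$ and $B=NR_m^{p-1}$, and suppose that $p\le N^{\varepsilon/8}$ and $L\le N^{1/2+\varepsilon}$. Then for $N\geq N_0(\varepsilon)$
\begin{align}
\E T_p(\Zb)&\le Be^{4L^2/N},\label{up}\\
\E T_p(\Zb)&\ge C^{-p}Be^{cL^2/N}\qquad(m\ge3),\label{low}\\
\E\big(T_p(\Xb)-\E T_p(\Zb)\big)^2&\le CN^{-\varepsilon/2}B^2e^{CL^2/N}.\label{univ}
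\end{align}
\end{prop}

In \cite{AGT} only the paths whose graph is a tree contribute. When $L\gg\sqrt N$, graphs with many cycles dominate. We turn each such graph into a tree by reconnecting the word, without creating new changes of direction between $\Xb$ and $\Xb^*$. The trees of the new word are then counted by a moment of the circular element. Each cycle costs a factor of order $L^2/N$, and the constant $R_m$ is preserved exactly. Entries that occur three or more times are contracted away, which requires no symmetry of $x$.

Several ingredients come from elsewhere. Splitting vertices to lower the genus goes back to the work of Chapuy 2011 \cite{Cha} on one-face maps. The link between counting pairings and norms of circular elements is exploited by Kemp and Speicher 2007 \cite{KS}. Bounding a sum over paths by the norm of a small auxiliary matrix is an idea of Bandeira and van Handel 2016 \cite{BvH}. The reduction to finitely many schemes in Section \ref{s:crit} is in the spirit of Feldheim and Sodin 2010 \cite{FS}.

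\section{The proof of the main results.}

\subsection{Truncation.}\label{s:trunc}

\begin{lem}
It suffices to prove Theorems $\ref{norm}$ and $\ref{mom}$ under $(\ref{trunc})$.
\end{lem}

\begin{proof}
Let $x'=x\,\mathbb I\{|x|\le K/2\}$ and $\mu=\E x'$, so that $|\mu|\le CK^{1-q}$. If $\mu\neq0$, replace $x'$ by the constant $-K\mu/(2|\mu|)$ on an independent event of probability $2|\mu|/(K+2|\mu|)$. The resulting variable $\tilde x$ is centred and bounded by $K/2$. It satisfies
\[
\P(\tilde x\ne x)=O(K^{-q})=o(N^{-2}),\qquad \E|\tilde x|^2=1+O(K^{2-q})=1+O(N^{-3/2}).
\]
Hence with high probability no entry of $\Xb$ is changed. We divide $\tilde x$ by its standard deviation, and multiply it by a phase that makes $\E\tilde x^2$ nonnegative. This multiplies all $\lambda_j$ by $\exp(O(mN^{-3/2}))$, which affects none of the assertions.
\end{proof}

We shall use a standard norm bound. If $\Yb$ is an $n\times n$ matrix whose entries are independent copies of a fixed centred subgaussian variable, then
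\begin{equation}\label{net}
\E\|\Yb\|^r\le (Cn)^{r/2},\qquad 1\le r\le4n .
\end{equation}
This follows by integrating the tail estimate in \cite[Theorem 4.4.5]{Ver}.

\subsection{Moments of the spectral distribution.}

A \emph{word} consists of $n$ arrows, called \emph{letters}, together with a perfect matching $\gamma$ of their $2n$ ends. The $n$ pairs of $\gamma$ are the \emph{corners}. By following letters and corners alternately we decompose a word into \emph{closed words}. A corner is a \emph{turn} if it joins two heads or two tails. The stretches of letters between consecutive turns are the \emph{runs}.

A \emph{path} assigns an index from $\{1,\dots,N\}$ to every corner. A letter with index $i$ at its tail and index $j$ at its head then \emph{names} the entry $X_{ij}$. The trace $T_p$ is a sum over the paths of the closed word $w_{m,p}$ that has $2p$ runs of length $m$. These runs are alternately \emph{forward}, with each letter contributing the entry it names, and \emph{backward}, with each letter contributing the conjugate entry. The square $T_p^2$ corresponds to two disjoint copies of $w_{m,p}$.

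Let $\sigma$ be a \emph{pairing}, that is, a partition of the letters into pairs. Glue the two letters of each pair, tail to tail and head to head. We obtain a directed graph $\G(\gamma,\sigma)$ with $n/2$ edges, in which each half-edge consists of two glued ends. A vertex is a cyclic sequence in which half-edges and corners alternate, so a vertex of degree $d$ has $d$ corners. A corner is a turn exactly when its two neighbouring half-edges are both incoming or both outgoing. In particular, the corner at a leaf is a turn.

Let $V$ be the number of vertices and $\chi$ the number of independent cycles of $\G$. If $\G$ is connected, then $V-n/2=1-\chi$. Wick's formula gives, for $k=1,2$ and $n=2kL$,
\begin{equation}\label{wick}
\E T_p(\Zb)^k=\sum_\sigma\omega^{\operatorname{tw}(\sigma)}N^{V-n/2}.
\end{equation}
Here $\operatorname{tw}(\sigma)$ is the number of pairs made of two forward or two backward letters. We call $\sigma$ \emph{untwisted} if $\operatorname{tw}(\sigma)=0$.

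\subsection{Counting of graphs with a given number of cycles.}

By removing leaves one at a time we see that $\G$ is a tree if and only if the word is closed and $\sigma$ is a non-crossing pairing of letters of opposite directions. For $w_{m,p}$ there are $M_p^{(m)}$ such pairings \cite{AGT,Ora}.

\begin{lem}\label{trees}
Consider a closed word.
\begin{enumerate}
\item[(a)] If it has at most $2p$ turns and at most $2mp$ letters, then at most $R_m^{p-1}$ pairings give a tree.
\item[(b)] If it has $2p$ runs, all of length at least $a$, and equally many letters of each direction, then at least $(a+1)^{p-1}$ pairings give a tree.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that the word has a turn. Let $k_1,\dots,k_{2r}$ be the lengths of its runs. The number in question equals $\varphi(\cc^{k_1}\cc^{*k_2}\cdots\cc^{*k_{2r}})$, where $\cc$ is a circular element and $\varphi$ is the trace \cite{NSp}. Since $\cc^k\cc^{*k}$ has distribution $G^{(k)}$ \cite{Ora}, we have $\|\cc^k\|_2=1$ and $\|\cc^k\|^2=R_k$.

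Apply H\"older's inequality, with the $L^2$ norm on the two longest runs and the operator norm on the others. After adding runs of length zero, with $R_0=1$, we are left with $2p-2$ factors $R_{k_i}^{1/2}$, and the average of these $k_i$ is at most $m$. The function $k\mapsto\log R_k$ has derivative $\log(1+1/k)$, so it is increasing and concave. Jensen's inequality gives the bound.

(b) This bound is due to Kemp, Mahlburg, Rattan and Smyth 2011 \cite{KMRS}, and we recall the argument. The case $p=1$ is clear. For $p\ge2$ take a shortest run, of length $b\ge a$, and choose $0\le i\le b$. Pair its first $i$ letters with the last $i$ letters of the preceding run, and its other letters with the first $b-i$ letters of the following run, both in nested fashion. When these pairs are removed, the two neighbouring runs merge into one of length at least $b$. Induction on $p$ completes the proof.
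\end{proof}

The next lemma is the basic step. The word in it need not be closed.

\begin{lem}\label{switch}
Let a word have $n\le2mp$ letters and at most $2p$ turns, where $p\ge1$. The number of pairings whose graph is connected and has $\chi$ independent cycles is at most
\[
R_m^{p-1}\,\frac{n^{2\chi}}{\chi!}.
\]
\end{lem}

\begin{proof}
A \emph{switch} replaces two corners by one of the other two matchings of their four ends. Two distinct corners of one vertex cut its cyclic sequence into two arcs. Closing up each arc separately is a switch, and it splits the vertex in two.

We claim that if $\chi\ge1$, then some split keeps the graph connected and leaves at most $2p$ turns. Take a simple cycle $\mathcal C$ in the graph, ignoring directions. For a vertex $v$ of $\mathcal C$, let $h_1,h_2$ be the two half-edges of $\mathcal C$ at $v$. Any split of $v$ that separates $h_1$ from $h_2$ keeps the graph connected and lowers $\chi$ by one. There are three cases.

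\emph{Some vertex $v$ of $\mathcal C$ has a turn.} Cut $v$ at this turn and at a second corner, chosen so that $h_1$ and $h_2$ are separated. If both corners are turns, the number of turns cannot increase. If only one is, then exactly three of the four ends are of the same kind, and every matching of them has exactly one turn.

\emph{No vertex of $\mathcal C$ has a turn, and some vertex $v$ of $\mathcal C$ has degree greater than two.} Incoming and outgoing half-edges alternate around $v$, and its degree is at least four. One of the two neighbours of $h_1$ differs from $h_2$. Split off $h_1$ together with this neighbour. Half-edges still alternate around both new vertices, so no turn is created.

\emph{All vertices of $\mathcal C$ have degree two and no turn.} Then the graph is $\mathcal C$ itself and the word has no turns. Any split creates two turns, and $2\le2p$.

This proves the claim. Applying it $\chi$ times, we obtain a matching $\gamma'$ with at most $2p$ turns such that $\G(\gamma',\sigma)$ is a tree. A switch changes $V$ by at most one, so $\chi$ is the least number of switches leading from $\gamma$ to $\gamma'$.

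For any two matchings this least number equals $n$ minus the number of cycles formed by their union. By the classical enumeration of matchings according to these cycles, the number of $\gamma'$ at distance $\chi$ from $\gamma$ is the coefficient of $y^\chi$ in $\prod_{i=1}^{n-1}(1+2iy)$. This coefficient is at most $n^{2\chi}/\chi!$. For each $\gamma'$, Lemma \ref{trees}(a) leaves at most $R_m^{p-1}$ possibilities for $\sigma$.
\end{proof}

Formula (\ref{wick}) and Lemma \ref{switch} give (\ref{up}). For $k=2$, the pairings with a disconnected graph sum to $(\E T_p(\Zb))^2$. To the others we apply the lemma with $2p$ in place of $p$. Thus
\begin{equation}\label{varZ}
\operatorname{Var}T_p(\Zb)\le NR_m^{2p-1}e^{16L^2/N}=\frac{R_m}{N}\,B^2e^{16L^2/N}.
\end{equation}

The same argument applies to any word made of $k\le2$ closed words, each with at most $2p$ turns and at most $2L$ letters. An empty closed word is regarded as a single corner forming an isolated vertex. If $n'$ is the total number of letters and $R_m\le N$, we obtain
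\begin{equation}\label{genfun}
\sum_\sigma e^{2\chi}N^{V-n'/2}\le2B^ke^{CL^2/N}.
\end{equation}

\subsection{Paths with entries of high multiplicity.}

Call an entry \emph{heavy} for a path if it is named by $r\ge3$ letters. Give such an entry the weight $K^{r-2}\,\E|g|^r$, where $g$ is a standard real Gaussian variable. This weight bounds the $r$-th absolute moment both of $x$ and of its Gaussian counterpart. The weight of a path is the product of the weights of its heavy entries.

\begin{lem}\label{heavy}
Take $j$ nonempty closed words with $s$ letters in total. Let $H$ be the total weight of the paths in which every named entry is heavy. If $s\le n$ and $K^2n\le N$, then
\[
\frac{n^j}{j!}\,N^{-j-s/2}H\le C^s\Big(\frac{K^2n}{N}\Big)^{s/6}.
\]
\end{lem}

\begin{proof}
Consider such a path, with $v$ distinct indices and $f$ distinct entries, and put $u=s/2-v+j$. The graph formed by the named entries has at most $j$ components, so $f\ge v-j$. Also $f\le s/3$. Therefore
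\[
u\ge s/2-f\ge s/6,
\]
and the power of $K$ in the weight is $s-2f\le2u$.

We also have $v\le s/2$. Indeed, in a component that is a tree every multiplicity is even, hence at least four, and the number of vertices is at most twice the number of edges. In any other component there are no more vertices than edges.

Let $\Theta_v$ be the sum of $\prod\E|g|^r$ over these paths with $v$ indices, counted up to relabelling of the indices. Let $\xi$ be independent of $g$, equal to $2$ with probability $1/3$ and to $-1$ otherwise. The variable $y=\xi|g|$ is centred and subgaussian, and $\E y^r\ge\E|g|^r$ for all $r\ge2$.

Evaluate the $j$ closed words on an $s\times s$ matrix $\Yb$ of independent copies of $y$ and on its transpose. The expected product of the $j$ traces is a sum of nonnegative terms. Each class counted in $\Theta_v$ occurs in it at least $(s/2)^v$ times. By (\ref{net}),
\[
\Theta_v\,(s/2)^v\le s^j\,\E\|\Yb\|^s\le s^j(Cs)^{s/2},
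\]
that is, $\Theta_v\le C^ss^u$.

The contribution of a given $v$ to the left side of the asserted inequality is therefore at most
\[
C^s\,\frac{n^j}{j!}\,s^uK^{2u}N^{-u}
=C^s\,\frac{s^j}{j!}\,n^js^{s/2-v}\Big(\frac{K^2}{N}\Big)^u
\le(Ce)^s\Big(\frac{K^2n}{N}\Big)^{u}.
\]
It remains to use $u\ge s/6$ and to sum over $v\le s/2$.
\end{proof}

\begin{lem}\label{compare}
Under the assumptions of Proposition $\ref{main}$, for $k=1,2$,
\[
\big|\E T_p(\Xb)^k-\E T_p(\Zb)^k\big|\le N^{-\varepsilon/2}B^ke^{CL^2/N}.
\]
\end{lem}

\begin{proof}
Put $n=2kL$. A path that names some entry exactly once contributes zero to both expectations. A path that names each of its entries exactly twice contributes equally to both. Hence the difference is at most $2\Delta$, where $\Delta$ is $N^{-n/2}$ times the total weight of the remaining paths.

Such a path determines the set $S$ of letters naming heavy entries, with $s=|S|\ge3$, and a pairing $\sigma$ of the other letters. Delete $S$ and close the gaps. We obtain a word $w'$ with $n-s$ letters, to which (\ref{genfun}) applies, because deleting letters does not increase the number of turns. Let $V$ and $\chi$ refer to the graph of $(w',\sigma)$.

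Every corner of $w'$ holds a string of deleted letters, possibly empty. Call a vertex \emph{occupied} if one of its strings is not empty, and let $j\leq s$ be the number of occupied vertices. Going around an occupied vertex and joining its strings, we obtain a closed word. Paired letters name the same entry, so the original path induces a path on each of these $j$ closed words. It also assigns a single index to each unoccupied vertex. These data determine the original path. Consequently the paths with given $(S,\sigma)$ have total weight at most $N^{V-j}H$, with $H$ as in Lemma \ref{heavy}.

We now count the sets $S$. The numbers of letters deleted from the $2kp$ runs can be chosen in at most $(4p)^s$ ways, and they determine $w'$. Write each closed word on a line, starting from its base point, and call the positions before, between and after the letters of $w'$ \emph{slots}. Each corner is one slot, except that a base corner may be two. The set $S$ is determined by the multiset of the $s$ slots into which its letters fall.

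Fix $w'$ and $\sigma$. There are at most $n^j/j!$ choices for the occupied vertices. The graph has at most $2kp$ leaves, since each leaf carries a turn. Its degrees therefore satisfy $\sum_v(d_v-2)_+\le2\chi+2kp$. So any $j$ vertices have at most $d=2j+2\chi+6p$ slots. The number of multisets of size $s$ in these slots is at most
\[
\binom{d+s-1}{s}\le(2p)^s\Big(1-\frac1{2p}\Big)^{-d}\le(2p)^se^{2j+2\chi+6}.
\]

Finally, write $N^{-n/2}N^{V-j}=N^{V-(n-s)/2}N^{-j-s/2}$ and note that $K^2n/N\le4N^{-3\varepsilon}$. Lemma \ref{heavy} and (\ref{genfun}) give
\[
\Delta\le CB^ke^{CL^2/N}\sum_{s\ge3}\big(Cp^2N^{-\varepsilon/2}\big)^s .
\]
Since $p^2\le N^{\varepsilon/4}$, the sum is $O(N^{-3\varepsilon/4})$.
\end{proof}

With $a=\E T_p(\Zb)$, the left side of (\ref{univ}) equals
\[
\big(\E T_p(\Xb)^2-\E T_p(\Zb)^2\big)-2a\big(\E T_p(\Xb)-a\big)+\operatorname{Var}T_p(\Zb).
\]
Thus (\ref{univ}) follows from Lemma \ref{compare}, (\ref{up}) and (\ref{varZ}).

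\subsection{The lower bound for the moments.}

We prove (\ref{low}). All terms of (\ref{wick}) are nonnegative, so
\begin{equation}\label{untw}
\E T_p(\Zb)\ge N\sum_{\sigma\text{ untwisted}}N^{-\chi(\sigma)}.
\end{equation}
Let $\zeta$ be the cyclic permutation that sends each letter of $w_{m,p}$ to the next one. Regard an untwisted $\sigma$ as an involution, and identify each corner with the letter that precedes it. The vertices of the graph are then the cycles of $\rho=\sigma\zeta$, and the degrees are the cycle lengths. For a permutation $\pi$ of a set $A$, write $\cyc(\pi)$ for its number of cycles and put $|\pi|=|A|-\cyc(\pi)$.

Let $b=\lfloor m/3\rfloor$. Let $A$ consist of the letters in positions $b+1,\dots,2b$ of all forward runs, so that $L/5\le|A|\le L$. Call a permutation $\pi$ of $A$, extended by the identity, \emph{admissible} if $\zeta\pi$ is a single cycle.

Reading the letters along $\zeta\pi$ gives a new closed word with $2p$ runs. Its backward runs are unchanged, and each of its forward runs begins with the first $b+1$ letters of an old one. By Lemma \ref{trees}(b), at least $(m/3)^{p-1}$ untwisted pairings turn this word into a tree. The next lemma controls how often a given pairing arises in this way.

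\begin{lem}\label{over}
There is an absolute integer constant $C_1$ with the following property. If $L\le N\le Q$, where $Q$ is an integer, and $\sigma$ is untwisted, then
\[
\sum_{\pi}Q^{-|\pi|}\le C_1^{p+\chi(\sigma)}Q^{-\chi(\sigma)}.
\]
The sum is over the admissible $\pi$ for which $\sigma$ turns the new word into a tree.
\end{lem}

\begin{proof}
Write $\chi=\chi(\sigma)$, and let $\rho_A$ be the first-return map of $\rho$ to $A$. The permutation $\rho$ sends $A$ to backward letters. Hence a cycle of $\rho$ of length $d$ contains at most $d/2$ elements of $A$. There are at most $2p$ leaves, and so
\[
|\rho_A|\le\sum_v(d_v/2-1)_+\le\chi-1+p .
\]
For $\pi$ in the sum we have $\cyc(\rho\pi)=L+1=\cyc(\rho)+\chi$. Cycles that avoid $A$ are not affected by $\pi$. Therefore $|\rho_A|-|\rho_A\pi|=\chi$.

Let $\Wb=Q^{-1}\Yb\Yb^*$, where $\Yb$ is a $Q\times Q$ matrix of independent standard complex Gaussian variables. By Wick's formula,
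\[
Q^{\chi}\sum_\pi Q^{-|\pi|}\le\sum_{\text{all }\pi}Q^{|\rho_A|-|\pi|-|\rho_A\pi|}
=\E\prod_{O}Q^{-1}\Tr\Wb^{|O|},
\]
where $O$ runs over the cycles of $\rho_A$.

Suppose that $\rho_A$ fixes $f$ points and moves $h$ points. Then $h\le2|\rho_A|$ and $f,h\le Q$. The product is at most $(Q^{-1}\Tr\Wb)^f\|\Wb\|^h$. The variable $Q\Tr\Wb$ has the gamma distribution with parameter $Q^2$, so
\[
\E(Q^{-1}\Tr\Wb)^{2f}=\prod_{i<2f}(1+i/Q^2)\le e^2 .
\]
Also $\E\|\Wb\|^{2h}\le C^h$ by (\ref{net}). The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Take $Q=C_1N$ and sum the inequality of Lemma \ref{over} over $\sigma$. With (\ref{untw}) this gives
\begin{equation}\label{low1}
\E T_p(\Zb)\ge N\,C_1^{-p}\,(m/3)^{p-1}\sum_{\pi\text{ admissible}}Q^{-|\pi|}.
\end{equation}

Put $\nu=|A|$. A permutation $\pi$ is admissible exactly when $\zeta_A\pi$ is a $\nu$-cycle, where the $\nu$-cycle $\zeta_A$ is the first-return map of $\zeta$ to $A$. We use a theorem of Zagier 1995 \cite{Zag}; see also Stanley 2011 \cite{Sta}. It states that the number of such $\pi$ with $l$ cycles is $\left[{\nu+1\atop l}\right]\big/\binom{\nu+1}2$ if $\nu-l$ is even, and zero otherwise. The bracket is the unsigned Stirling number of the first kind. With $y=\nu(\nu+1)/(2Q)$ we obtain
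\[
\sum_{\pi\text{ admissible}}Q^{-|\pi|}
=\frac1{2y}\Big(\prod_{i=1}^\nu\Big(1+\frac iQ\Big)-\prod_{i=1}^\nu\Big(1-\frac iQ\Big)\Big)
\ge\frac{e^{y/2}-1}{2y}\ge ce^{y/4}.
\]
Since $y\ge cL^2/N$ and $R_m\le2em$, (\ref{low1}) implies (\ref{low}). This proves Proposition \ref{main}.

\subsection{Powers of order $\sqrt N$.}\label{s:crit}

Fix $p$. Let $A_\chi(m)$ be the sum of $\omega^{\operatorname{tw}(\sigma)}$ over the pairings of $w_{m,p}$ with $\chi$ independent cycles. By (\ref{wick}) and Lemma \ref{switch},
\begin{equation}\label{expand}
\E T_p(\Zb)=N\sum_{\chi\ge0}A_\chi(m)N^{-\chi},\qquad A_\chi(m)\le R_m^{p-1}\frac{(2mp)^{2\chi}}{\chi!}.
\end{equation}
Here $A_0(m)=M_p^{(m)}$. Lemma \ref{trees}(a) and Stirling's formula give, uniformly in $m$ and $p$,
\begin{equation}\label{stirling}
cp^{-3/2}R_m^{p-1}\le M_p^{(m)}\le R_m^{p-1}.
\end{equation}

\begin{lem}\label{scheme}
As $m\to\infty$, the ratio $A_\chi(m)/m^{2\chi+p-1}$ converges, uniformly in $\omega$, to a number $v_{p,\chi}\ge0$ that does not depend on $\omega$. This number vanishes for odd $\chi$.
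\end{lem}

\begin{proof}
Suppress all vertices of degree two that have no turn. The edges merge into $r$ \emph{bands}. Each band is traversed twice from end to end, each time within a single run. The \emph{scheme} of the pairing records the order and direction in which the runs traverse the bands. Pairings with a given scheme correspond bijectively to choices of positive integer lengths of the bands for which each of the $2p$ runs has length $m$.

For a remaining vertex $v$ with degree $d_v$ and $t_v$ turns, put $e_v=(d_v+3t_v-4)/2$. We have $\sum(d_v-2)=2\chi-2$ and $\sum t_v=2p$, and the number of remaining vertices is $r+1-\chi$. Hence
\[
r=2\chi+3p-2-\sum_ve_v .
\]
At a leaf $e_v=0$. At any other remaining vertex $d_v+t_v\ge4$, because $d_v-t_v$ is even, and so $e_v\ge t_v$. Thus $\sum e_v\ge u$, where $u$ is the number of turns not located at leaves. In particular there are finitely many schemes.

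Form an auxiliary multigraph whose vertices are the $2p$ runs and whose edges are the bands. Each band joins the runs that traverse it. The matrix of the $2p$ constraints on the lengths is the unsigned incidence matrix of this multigraph. Its rank is $2p-\beta$, where $\beta$ is the number of bipartite components. The scheme therefore gives $O(m^D)$ pairings, with
\[
D=r-2p+\beta\le2\chi+p-2-u+\beta .
\]

A turn at a leaf produces a band joining two consecutive runs. So the auxiliary multigraph has at most $\max(1,u)$ components, and $D\le2\chi+p-2$ whenever $u\ge1$. If $u=0$, the multigraph contains the cycle of consecutive runs. It is then bipartite only if every band joins a forward run to a backward run. Hence $D\le2\chi+p-1$ for all schemes, and twisted pairings contribute only $O(m^{2\chi+p-2})$.

For an untwisted scheme the incidence matrix is totally unimodular. The nonnegative real lengths that give every run length one thus form a polytope with integer vertices, possibly empty. We are counting the integer points with positive coordinates in its $m$-th dilate. By Ehrhart's theorem and its reciprocity law \cite{BR}, their number is a polynomial in $m$ of degree at most $D$. This proves the convergence.

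Finally, for untwisted $\sigma$ the sign of $\sigma\zeta$ shows that $V\equiv L+1\pmod2$. So $\chi$ is even.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{mom}$]
By (\ref{univ}) and (\ref{stirling}) we may replace $T_p(\Xb)$ by $\E T_p(\Zb)$. If $t=0$, the terms with $\chi\ge1$ in (\ref{expand}) sum to at most $B(e^{4L^2/N}-1)=o(NM_p^{(m)})$.

If $t>0$, then $m\to\infty$. Lemma \ref{scheme} and dominated convergence, justified by (\ref{expand}), give the limit
\[
\Psi_p(t)=\frac1{v_{p,0}}\sum_{g\ge0}v_{p,2g}\,t^{4g},\qquad v_{p,0}=\frac{p^{p-1}}{p!}.
\]
The bounds on $\Psi_p$ follow from (\ref{up}), (\ref{low}) and (\ref{stirling}). The lower bound shows that $\Psi_p$ is not constant. Its coefficients are nonnegative, so it is strictly increasing on $[0,\infty)$.
\end{proof}

\subsection{The largest singular value.}

\begin{proof}[Proof of Theorem $\ref{norm}$]
(a) Put $m_0=\lceil\sqrt{N\log N}\rceil$. For $m\le m_0$ take
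\[
p=\min\big(\lceil m_0/m\rceil,\lfloor N^{\varepsilon/8}\rfloor\big).
\]
Then $L\le2m_0$, and (\ref{up}) and (\ref{univ}) give $\E\|\Xb^m\|^{2p}\le2NR_m^pe^{CL^2/N}$. By Markov's inequality, outside an event of probability $2N^{-2}$,
\[
\|\Xb^m\|^2\le R_m\exp\Big(\frac{Cpm^2}{N}+\frac{3\log N}{p}\Big)\le R_m\exp\big(Cm\delta_N+N^{-c}\big).
\]
A union bound covers all $m\le m_0$. On the resulting event $\|\Xb^m\|^2\le N^{C}$ for these $m$. Any $m>m_0$ is a sum of at most $2m/m_0$ positive integers not exceeding $m_0$. Therefore
\[
\|\Xb^m\|^2\le N^{2Cm/m_0}\le e^{2Cm\delta_N}.
\]

(b) We use the inequality
\begin{equation}\label{ratio}
\|\Xb^m\|^{2(p-1)}\ge T_p/T_1 .
\end{equation}
Suppose that $m=o(\sqrt N)$. For each fixed $p$, Theorem \ref{mom} and (\ref{stirling}) show that the right side is at least $cp^{-3/2}R_m^{p-1}$ with high probability. Since $p$ is arbitrary, $\|\Xb^m\|^2\ge(1-o(1))R_m$ in probability. Together with (a) this proves (b).

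(c) Put $\tau=m\delta_N$. If $\tau\le1$, the lower bound just proved suffices. Let $\tau>1$, and take
\[
p=\lfloor\theta\log N/\tau\rfloor
\]
with a small constant $\theta>0$. Then $p\le\theta\log N$ and $L^2/N\le\theta^2\log N$.

Denote the constants in (\ref{low}) by $C_0\geq1$ and $c_0$. Choose $\theta$ so small that the product of $C_0^{2p}$ and the factor $e^{CL^2/N}$ in (\ref{univ}) is at most $N^{\varepsilon/4}$. Proposition \ref{main} and Chebyshev's inequality then give, with high probability,
\[
T_p\ge\tfrac12C_0^{-p}NR_m^{p-1}e^{c_0p^2m^2/N},\qquad T_1\le2Ne^{4m^2/N}.
\]
The assumption on $m$ says that $\tau\le c\log N$. If $c$ is small enough, then $p\ge2$ and $c_0p^2\ge8$. Now (\ref{ratio}) yields
\[
\|\Xb^m\|^2\ge\frac{R_m}{4C_0^2}\exp\Big(\frac{c_0pm^2}{2N}\Big).
\]
It remains to note that $pm^2/N=p\tau^2/\log N\ge\theta\tau/2$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
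The first limit in (a) follows from Theorem \ref{norm}(a), and from Theorem \ref{norm}(b) with $m=1$. For the second, apply Theorem \ref{norm}(c) with $m=\min(m_*,\lfloor c\sqrt{N\log N}\rfloor)$.

For (b), Theorem \ref{norm}(a) bounds the supremum by
\[
(1+o(1))\sup_{m\geq1}e(m+1)e^{-(2-o(1))\eta m}=\frac{1+o(1)}{2\eta}.
\]
Theorem \ref{norm}(b) with $m=\lfloor1/(2\eta)\rfloor$ gives the matching lower bound.
\end{proof}

\subsection{The distribution function.}

\begin{proof}[Proof of Theorem $\ref{kolm}$]
Here $\Xb$ is the original, untruncated matrix. First fix $m$. Changing one row of $\Xb$ changes $\Xb^m$ by a matrix of rank at most $m$, and so changes $F_N^{(m)}(y)$ by at most $m/N$. By the Efron--Stein inequality the variance of $F_N^{(m)}(y)$ tends to zero. Since $\E F_N^{(m)}\to G^{(m)}$ \cite{AGT} and $G^{(m)}$ is continuous \cite{PZ}, we get $\sup_y|F_N^{(m)}(y)-G^{(m)}(y)|\to0$ in probability. It remains to treat all large $m$ at once.

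For real $a$ define the convex functions
\[
\Phi_{N,m}(a)=\frac1N\sum_j\Big(\frac{\log\lambda_j}{m}-a\Big)_+
=\max_{0\le k\le N}\frac1N\sum_{j\le k}\Big(\frac{\log\lambda_j}{m}-a\Big)
\]
and $\Phi(a)=\int_0^1(\log y-a)_+\,dy$. Let $z_j$ be the eigenvalues of $\Xb$. Fix $l$, and write $\Xb^m$ as a product of $\lfloor m/l\rfloor$ factors $\Xb^l$ and fewer than $l$ factors $\Xb$. The inequalities of Weyl and Horn for products of the $k$ largest singular values \cite[Section 3.3]{HJ} give
\begin{equation}\label{sandwich}
\frac1N\sum_j(\log|z_j|^2-a)_+\le\Phi_{N,m}(a)\le\Phi_{N,l}(a)+\frac lm\,\Phi_{N,1}(a).
\end{equation}

With high probability $\|\Xb\|^2\le5$, by Theorem \ref{norm}. By the circular law \cite{TV}, the left side of (\ref{sandwich}) tends to $\Phi(a)$ in probability. By the case of fixed powers, $\Phi_{N,l}(a)$ tends to $\int(l^{-1}\log y-a)_+\,dG^{(l)}(y)$.

The law $G^{(l)}$ is the $l$-th free multiplicative power of $G^{(1)}$. By the law of large numbers of Haagerup and M\"oller 2013 \cite{HM}, its image under $y\mapsto y^{1/l}$ converges to the uniform law on $[0,1]$ as $l\to\infty$. These images are supported in $[0,4]$, so the last integral tends to $\Phi(a)$.

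Thus for every $a$ and every $\eta>0$ there is an $m_1$ such that, with high probability, $\sup_{m\ge m_1}|\Phi_{N,m}(a)-\Phi(a)|\le\eta$. The right derivative of $\Phi_{N,m}$ at $a$ equals $F_N^{(m)}(e^{ma})-1$, and by convexity it lies between difference quotients. Also $\Phi'(a)=\min(e^a,1)-1$ is continuous. Using finitely many points $a$, we conclude that for every $\eta>0$ there is an $m_2$ such that, with high probability,
\[
\sup_{m\ge m_2}\ \sup_{y\geq0}\big|F_N^{(m)}(y^m)-\min(y,1)\big|\le\eta .
\]
After increasing $m_2$, the same bound holds for $G^{(m)}$. This completes the proof.
\end{proof}

\end{document}
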